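\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathbb C}
\newcommand{\A}{\mathcal A}
\renewcommand{\AA}{\mathbb A}
\newcommand{\J}{\mathcal J}
\newcommand{\Hi}{\mathcal H}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}

\title{Integrality on Spheres and Strict Deformation Quantization}
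\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proved that a second order strict deformation quantization of $S^2$ cannot have a connected parameter set. I extend this to every symplectic manifold: the characteristic class of the quantization, shifted by half the first Chern class, must be asymptotically integral on $\pi_2(M)$. For compact $M$ this condition is also sufficient, provided that the fundamental group is exact in the one case where $\hbar$ can range over an interval. At first order the obstruction disappears for $S^2$, even if the image of the quantization map must be an algebra.
\end{abstract}
\maketitle

\section{Introduction}
Geometric quantization of a symplectic manifold $(M,\omega)$ needs a line bundle of curvature $\omega/\hbar$, so it is only available for special values of $\hbar$. It is natural to ask how much of this restriction belongs to the construction, and how much to quantization itself.

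Karasev and Maslov \cite{k-m} and Fedosov \cite{fed} glued local operator calculi together under an integrality condition on all of $H_2(M)$. Fedosov also showed that integrality is forced when the operator trace is asymptotic to the formal trace. Without that assumption it can fail, as it does for the noncommutative torus. Natsume, Nest, and Peter \cite{n-n-p} quantized, over an interval, every compact $M$ with $\pi_2(M)=0$ and exact fundamental group. Hawkins \cite{haw2} treated compact K\"ahler manifolds whose symplectic form vanishes on $\pi_2(M)$. These examples suggest that only spheres matter.

If one asks only that commutators be correct to leading order, then nothing is obstructed at all. This is a theorem of Li \cite{li}, recently reproved for parallelizable manifolds by Clou\^atre and Timko \cite{c-t}. Hawkins \cite{haw} therefore introduced quantizations of \emph{order $n$}, in which products can be expanded up to an error $o(\hbar^n)$. He proved that for $M=S^2$ and $n\geq2$, the allowed values of $\hbar$ satisfy an asymptotic integrality condition, and he proposed the case of a general symplectic manifold as the next problem. Ioos, Kazhdan, and Polterovich \cite{i-k-p} have since obtained rigidity results for quantizations of $S^2$ and the $2$-torus. I know of no earlier obstruction for general $M$ that does not assume a trace.

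Here I solve Hawkins' problem. For any symplectic manifold, any quantization of order $n\geq2$, and any $\sigma\in\pi_2(M)$, I show that the allowed values of $\hbar$ satisfy
\begin{equation}\label{main}
\dist\bigl(\langle\theta-\tfrac12c_1,\sigma\rangle,\Z\bigr)=o(\hbar^{n-2}).
\end{equation}
In this formula $c_1=c_1(TM)$, and $\theta=[\omega]/2\pi\hbar+\dots$ is the characteristic class of the product, truncated at degree $n-2$. The manifold need not be compact, no trace is assumed, and the quantization maps need not be continuous on smooth functions. If the coefficients of the product are not bidifferential, then the estimate still holds for some Laurent polynomial with the same leading term.

For compact $M$, I also prove the converse, with one exception concerning non-exact fundamental groups. In particular, a compact symplectic manifold with exact fundamental group has a second order quantization over an interval \emph{if and only if} $\omega$ vanishes on $\pi_2(M)$.

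Hawkins' proof rests on the Bott projection and a property of $2\times2$ matrices. The proof here is spectral. Every sphere can be assembled from two symplectic ellipsoids whose circle actions agree near one orbit. The Bohr--Sommerfeld rule holds in each ellipsoid, and \eqref{main} is the condition for the two rules to be compatible.

Section~\ref{Definitions} recalls the definitions. Section~\ref{Ellipsoids} constructs the ellipsoids, and Section~\ref{Class} computes $\theta$ in terms of them. Section~\ref{General} contains the operator estimates, including the fact that a \cs-norm forces the Jacobi identity to one more order than associativity does. Section~\ref{Obstruction} proves the obstruction, and Section~\ref{Existence} proves the converse. Section~\ref{First} answers another question from \cite{haw} by constructing a first order, algebraically closed quantization of $S^2$ over an interval.

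\subsection{Notation}
The manifold $M$ is connected, of dimension $2d$. In Darboux coordinates, $\omega=\sum dq_j\wedge dp_j$ and $\{q_j,p_j\}=1$. I write $X_f=\{f,\cdot\,\}$, so that $\omega(Y,X_f)=Yf$.

The symbols $o$ and $O$ refer to norms as $\hbar\to0$ through the allowed values. I take $\hbar\geq0$; negative values become positive on passing to opposite algebras. A statement holds \emph{near} a set if it holds on a neighborhood of that set.

\section{Definitions of Quantization}\label{Definitions}
Let $\A_0$ be a ${}^*$-algebra of bounded smooth functions on $M$ that contains $C_c^\infty(M)$. Let $A_0$ be its uniform closure. The following is the definition of \cite{haw} for such an algebra.

\begin{definition}
An \emph{order $n$ strict deformation quantization} $(I,A,Q)$ consists of a locally compact set $I\subseteq[0,\infty)$ containing $0$ as an accumulation point, a continuous field of \cs-algebras $A$ over $I$ with fiber $A_0$ at $0$, and a ${}^*$-linear map $Q:\A_0\to\Gamma(I,A)$ with $Q_0$ the inclusion, such that
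\begin{equation}\label{order}
Q_\hbar(f)Q_\hbar(g)=Q_\hbar(f*g)+o(\hbar^n),\qquad f*g=fg+\sum_{j=1}^n(i\hbar)^jC_j(f,g).
\end{equation}
Here the $C_j:\A_0\times\A_0\to\A_0$ are bilinear and $C_1(f,g)-C_1(g,f)=\{f,g\}$. Order $\infty$ means order $n$ for every $n$.

The quantization is \emph{differential} if the $C_j$ are bidifferential operators that annihilate constants. It is \emph{algebraically closed} if the image of each $Q_\hbar$ is a subalgebra.
\end{definition}

Adjoin a new unit to $\A_0$ and to each $A_\hbar$, and put $Q(1)=1$. The spectrum $X$ of $A_0^+$ is a compact space containing $M$ as an open set. Since $\norm{Q_\hbar(f)}\to\norm f$, the expansion \eqref{order} is unique. Hence it makes
\[
\AA:=\A_0^+[\hbar]/\hbar^{n+1}
\]
an associative ${}^*$-algebra \cite[Prop.~2.2]{haw}. Products in $\AA$ will be written by juxtaposition.

For $r\in\AA$, let $r_0$ be its constant term, or \emph{symbol}. Let $\hat r$ be the result of applying $Q_\hbar$ to its representative of degree at most $n$. I regard each $A_\hbar^+$ as acting in its universal representation, so every point in the spectrum of a self-adjoint element is an eigenvalue. Polynomial approximation shows that
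\begin{equation}\label{limit}
\norm{\hat r\,F(\hat R)}\to\norm{r_0F(R_0)}
\end{equation}
for $R=R^*$ and $F$ continuous.

The bracket $\br rs:=[r,s]/i\hbar$ is well defined on $\AA/\hbar^n$, and it is a derivation in each argument. I use the same notation for formal star products.

\section{Ellipsoids}\label{Ellipsoids}
\begin{definition}
An \emph{oscillator} $(H,K)$ in $M$ consists of a Darboux chart, a function
\[
H=\tfrac12\sum_j m_j(q_j^2+p_j^2)
\]
with positive integer weights $m_j$, and a compact solid ellipsoid $K=\{H\leq E\}$ contained in the chart. Write $\abs m=\sum m_j$. The flow of $X_H$ is a circle action of period $2\pi$.

A \emph{matched pair} consists of two oscillators $(H,K)$ and $(H',K')$, a sign $\eps$, and a free orbit $\gamma$ of $X_H$ in the interior of both ellipsoids, such that $H-\eps H'$ is constant near $\gamma$.
\end{definition}

The orbit $\gamma$ bounds a disc in $K$ and a disc in $K'$. The first minus the second is a sphere $\sigma$, which the pair \emph{represents}. We have
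\begin{equation}\label{periods}
\langle[\omega],\sigma\rangle=2\pi(H-\eps H')\rvert_\gamma,\qquad \langle c_1,\sigma\rangle=\abs m-\eps\abs{m'}.
\end{equation}
The first formula is Stokes' theorem. The second holds because an invariant symplectic frame along $\gamma$ has winding number $\abs m$ in one chart and $\eps\abs{m'}$ in the other.

\begin{lem}\label{Matched}
If $d\geq2$, then every $\sigma\in\pi_2(M)$ is represented by a matched pair. If $d=1$ and $\pi_2(M)\neq0$, then a generator is so represented.
\end{lem}
\begin{proof}
In the second case $M$ is a round sphere, by Moser's theorem. Take $H$ and $H'$ proportional to $1+x^3$ and $1-x^3$, with $\eps=-1$ and $\gamma$ the equator.

Let $d\geq2$. Fix a Darboux ball $B$ and numbers $e,e'>0$ with $2\pi(e-e')=\langle[\omega],\sigma\rangle$. Euler's totient function tends to infinity, so every large enough integer is a sum of $d$ integers that have no common factor and all exceed a given bound. We can therefore choose weights $m$ and $m'$, each without a common factor, with $\abs m-\abs{m'}=\langle c_1,\sigma\rangle$. We can take them so large that the corresponding quadratic functions $H$ and $H''$ have their ellipsoids $\{H\leq e+1\}$ and $\{H''\leq e'+1\}$ inside $B$. Choose free orbits $\gamma_1\subset\{H=e\}$ and $\gamma_0\subset\{H''=e'\}$.

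Choose a smooth family of loops $\gamma_s$ from $\gamma_0$ to $\gamma_1$, stationary near $s=0$ and $s=1$, such that
\[
(\text{disc in $B$ bounded by }\gamma_1)-(\text{cylinder})-(\text{disc in $B$ bounded by }\gamma_0)
\]
represents $\sigma$. Since $\dim M\geq4$, general position makes every $\gamma_s$ embedded. Let $\alpha(s)$ be the symplectic area swept out up to time $s$. By the choice of $e$ and $e'$, it vanishes near both ends.

We can arrange that $\alpha\equiv0$. Take small Darboux charts, depending smoothly on $s$, in which $\gamma_s$ is the $q_1$-axis. Replace this axis by the graph
\[
q_2=\lambda(s)\rho(q_1)\frac{\cos kq_1}{\sqrt k},\qquad p_2=\mu(s)\rho(q_1)\frac{\sin kq_1}{\sqrt k}.
\]
Here $\rho$ is a bump function, and $\mu$ equals $1$ on the support of $\alpha$ and vanishes near the ends. The swept area changes by $C_k\lambda\mu$, where $C_k\to\frac12\int\rho^2$. Take $\lambda=-\alpha/C_k$. For large $k$ the change is uniformly small, so the loops stay embedded and the homotopy class is unaltered.

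Near a free orbit, a Hamiltonian circle action is isomorphic to the rotation of $T^*S^1\times\R^{2d-2}$ near $S^1\times0$. This gives symplectic embeddings $j_0$ and $j_1$ of a neighborhood of $S^1\times 0$, extending $\gamma_0$ and $\gamma_1$, such that $H\circ j_1-H''\circ j_0$ is constant. Their derivatives are invariant frames along the two orbits.

The obstruction to extending these frames over the cylinder is $\abs m-\abs{m'}-\langle c_1,\sigma\rangle=0$. Since $S^{2d-1}$ is $2$-connected, the extension can be chosen with first vector $\dot\gamma_s$. The isotropic neighborhood theorem with parameters \cite{m-s} then joins $j_0$ to $j_1$ through symplectic embeddings $j_s$ that extend $\gamma_s$.

Because $\alpha\equiv0$, the closed $1$-forms generating this isotopy are exact. Cutting off their primitives gives a Hamiltonian isotopy of $M$ whose endpoint $\psi$ satisfies $\psi\circ j_0=j_1$ near $S^1\times0$. Take $H'=H''\circ\psi^{-1}$, $\eps=1$, and $\gamma=\gamma_1$.
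\end{proof}

\section{The Characteristic Class}\label{Class}
Let $*$ be a star product, that is, a bidifferential formal deformation quantization of $M$ with unit $1$. I recall some standard facts from \cite{fed,g-r}.

Every contractible Darboux chart admits a \emph{quantum chart}. This is an isomorphism $\Phi$ from the Moyal product to $*$, given by differential operators and equal to the identity modulo $\hbar$. A $\co[[\hbar]]$-linear derivation is locally of the form $\br g\cdot$, with $g$ unique up to a constant. An automorphism equal to the identity modulo $\hbar$ is locally of the form $\exp(\hbar\br g\cdot)$.

A quantum chart with coordinates $z_i$ gives a derivation
\[
D=\Phi\circ\bigl(\hbar\partial_\hbar+\tfrac12\textstyle\sum z_i\partial_{z_i}\bigr)\circ\Phi^{-1}.
\]
On the overlap of two charts, $D-D'=\br\cdot g$ locally. The closed $1$-forms $dg$ are a \v Cech cocycle, which defines a class $\delta\in H^2(M;\co)[[\hbar]]$ with leading term $[\omega]$. Also, after an equivalence we may assume that $C_1=\frac12\{\cdot,\cdot\}$, and then
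\[
\br fg=\{f,g\}-\hbar\,\beta(X_f,X_g)+O(\hbar^2)
\]
for a closed $2$-form $\beta$. The characteristic class is determined by
\begin{equation}\label{theta}
\theta=\frac{[\omega]}{2\pi\hbar}+\frac{[\beta]}{2\pi}+O(\hbar),\qquad -2\pi\hbar^2\partial_\hbar\theta=\delta.
\end{equation}
Up to normalization this is Deligne's class \cite[Def.~6.3]{g-r}, and it agrees with Fedosov's \cite{neu}. Its truncation at degree $n-2$ depends only on $*$ modulo $\hbar^{n+1}$.

\begin{lem}\label{Period}
Consider a matched pair representing $\sigma$, and quantum charts $\Phi$ and $\Phi'$ near $K$ and $K'$.
\begin{enumerate}
\item If $n\geq2$ and $\Phi(H)-\eps\Phi'(H')\equiv b(\hbar)\bmod\hbar^n$ near $\gamma$, where $b$ has constant coefficients, then $b/\hbar\equiv\langle\theta,\sigma\rangle\bmod\hbar^{n-1}$.
\item After composing $\Phi'$ with an inner automorphism, $\Phi(H)-\eps\Phi'(H')$ is constant near $\gamma$ to all orders.
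\end{enumerate}
\end{lem}
\begin{proof}
I will use the fact that the Moyal bracket with a quadratic function is the Poisson bracket.

(1) Since $D$ fixes $\Phi(H)$ and $D'$ fixes $\Phi'(H')$,
\[
\br{\Phi(H)}g=(D-D')\Phi(H)\equiv b-\hbar\,\partial_\hbar b\mod\hbar^n.
\]
So $X_H\Phi^{-1}(g)\equiv b-\hbar\,\partial_\hbar b$. The pairing $\langle\delta,\sigma\rangle$ is the increase of $g$ around $\gamma$, which is therefore $-2\pi\hbar^2\partial_\hbar(b/\hbar)$ modulo $\hbar^n$. By \eqref{theta}, this identifies every coefficient of $b$ except that of $\hbar$, which I call $b_1$.

For that one, assume $C_1=\frac12\{\cdot,\cdot\}$. Then $\Phi=1+\hbar Y+\dots$ with $Y$ a vector field, and comparing brackets gives $\beta=d(\omega(Y,\cdot))$. The same holds for $\Phi'$. By Stokes' theorem,
\[
\langle[\beta],\sigma\rangle=\oint_\gamma\omega(Y-Y',X_H)\,dt=\oint_\gamma(YH-\eps Y'H')\,dt=2\pi b_1.
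\]

(2) Suppose that the difference is $b+\hbar^kh+\dots$ with $b$ constant and $k\geq1$. Composing $\Phi'$ with $\exp(\hbar^k\br f\cdot)$ changes $h$ by $\{H,f\}$. So we can replace $h$ by its average over the circle action.

Let $g$ be a function near $\gamma$ with $\{H,g\}=ilg$, where $l\in\Z$. The series $\tilde g=\Phi^{-1}\Phi'(g)=g+\hbar g_1+\dots$ satisfies $\br{H-\hbar^kh+\dots}{\tilde g}=il\tilde g$ for the Moyal bracket. At order $\hbar^k$ this reads
\[
\{H,g_k\}-ilg_k=\{h,g\}.
\]
The right side has weight $l$ under the circle action, while the left side has no component of weight $l$. So $\{h,g\}=0$. The differentials of such functions $g$ span the cotangent spaces near a free orbit, so $h$ is constant. Now proceed by induction on $k$.
\end{proof}

\section{General Results}\label{General}
Throughout this section, $(I,A,Q)$ is a quantization of finite order $n\geq2$, and $\nu=n+1$. The product of $\AA$ is not assumed to be local, so the first task is to localize it.

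Call a closed set $K\subseteq X$ \emph{admissible} if either $K$ or its complement has compact closure in $M$. Let $\J_K\subseteq\AA$ be the ${}^*$-ideal generated by the powers $y^\nu$ for which $y_0=0$ near $K$.

\begin{lem}\label{Ideal}
Let $K$ be admissible.
\begin{enumerate}
\item For each $r\in\J_K$ there is $u\in\J_K$ with $r=ur$.
\item For $k\leq n$, we have $\hbar^kr\in\J_K+\hbar^{k+1}\AA$ if and only if $r_0=0$ near $K$.
\item If $K\subseteq M$ is compact and $K'$ is admissible and disjoint from $K$, then $1\in\J_K+\J_{K'}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x_0y_0=0$, then $x\AA y\subseteq\hbar\AA$, and so $x^\nu\AA y^\nu=0$. Given finitely many functions that vanish near $K$, there is $x\in C_c^\infty(M)+\co$ that equals $1$ near $K$ and annihilates all of them. Put $u=(1-x^\nu)^\nu\in\J_K$.

For $r\in\J_K$, a suitable such $x$ gives $x^\nu r=0$, and hence $ur=r$. This proves (1). If $r_0=0$ near $K$, choose $x$ with $x_0r_0=0$; then $r-ur\in\hbar\AA$. Conversely, if $\hbar^kr\in\J_K+\hbar^{k+1}\AA$, then a suitable $x$ gives $\hbar^kx^\nu r\in\hbar^{k+1}\AA$, so $x_0^\nu r_0=0$. This proves (2). For (3), choose $x$ to vanish near $K'$. Then $1-u$ is a multiple of $x^\nu\in\J_{K'}$.
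\end{proof}

By (1), $\hbar r\in\J_K$ implies $r\in\J_K+\hbar^n\AA$. So the bracket descends to $\AA/(\J_K+\hbar^n\AA)$.

\begin{lem}\label{Local}
Let $R=R^*\in\AA$, and let $S=\hat R+o(\hbar^n)$ be self-adjoint. If $K$ is admissible, $\{R_0\leq\lambda\}\subseteq K$, and $r\in\J_K$, then
\[
\hat r\,1_{(-\infty,\lambda]}(S)=o(\hbar^n).
\]
\end{lem}
\begin{proof}
Write $r=ur$ with $u\in\J_K$. Choose $\lambda'>\lambda$ such that $u_0=0$ near $\{R_0\leq\lambda'\}$. Let $P$ and $P'$ be the spectral projections of $S$ for $(-\infty,\lambda]$ and $(\lambda',\infty)$.

Any operator $Y=P'YP$ satisfies $\norm{[S,Y]}\geq(\lambda'-\lambda)\norm Y$. Since $\ad_R^\nu r=0$, we have $\ad_S^\nu\hat r=o(\hbar^n)$. Applying the inequality $\nu$ times gives $P'\hat rP=o(\hbar^n)$. By \eqref{limit}, $(1-P')\hat u=o(1)$. Therefore
\[
\norm{\hat rP}\leq\norm{(1-P')\hat u\hat rP}+o(\hbar^n)\leq o(1)\norm{\hat rP}+o(\hbar^n),
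\]
and the claim follows.
\end{proof}

Associativity of $\AA$ gives the Jacobi identity for $\br\cdot\cdot$ only modulo $\hbar^{n-1}$. For example, when $n=2$ it does not make the form $\beta$ of Section~\ref{Class} closed. This cannot matter on a surface, but it does in higher dimensions. The missing order comes from the norm.

\begin{prop}\label{Jacobi}
The bracket on $\AA/\hbar^n$ satisfies the Jacobi identity.
\end{prop}
\begin{proof}
The Jacobiator has the form $\hbar^{n-1}\Jac$, where $\Jac$ depends only on symbols, is alternating, and is a derivation in each argument. By Hadamard's lemma it is a trivector field on $M$. So we may assume $d\geq2$.

Let $B$ be a Darboux ball. Let $f_1,f_2,f_3\in C_c^\infty(M)$ be real and agree on $B$ with the quadratic generators of $\mathrm{SU}(2)$, acting on the first two complex coordinates. I will show that $\Jac(f_1,f_2,f_3)=0$ on $B$. This is enough. Indeed, at a point with a nontrivial orbit, the $df_j$ span a $3$-plane on which the Poisson tensor has rank $2$. Such planes are dense among all $3$-planes, and every one of them arises from some choice of chart.

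Put $\delta_j(Y)=[\hat f_j,Y]/i\hbar$. By \eqref{order},
\[
\delta_2(\hat f_3)=Q(\br{f_2}{f_3})-\hbar^{n-1}e_1,\qquad e_1=o(1),
\]
and $e_2$ and $e_3$ are defined cyclically. The Jacobi identity for operators gives
\[
Q(\Jac(f_1,f_2,f_3))=\textstyle\sum_j\delta_j(e_j)+o(1).
\]
Suppose that $\Jac(f_1,f_2,f_3)$ is not zero on $B$. Multiply on the left by $\hat g$ for a suitable $g\in C_c^\infty(B)$, and use $\delta_j(\hat g)=O(1)$. We get a nonzero $w\geq0$ in $C_c^\infty(B)$ with
\begin{equation}\label{divergence}
\hat w=\textstyle\sum_j\delta_j(e_j')+o(1),\qquad e'_j=o(1).
\end{equation}
This writes a positive function as the divergence of a small vector field. The contradiction comes from integrating by parts.

Let $\chi\in C_c^\infty(B)$ be radial and equal to $1$ on the support of $w$. Then
\[
\delta_j(\hat\chi)=O(\hbar),\qquad\bigl(\delta_j(\hat f_k)-\textstyle\sum_l\epsilon_{jkl}\hat f_l\bigr)\hat\chi=O(\hbar).
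\]
For $s\in\R^3$ with $\abs s\leq1$, let $U(s)=\exp(\sum s_j\hat f_j/i\hbar)$. By Duhamel's formula, the first estimate gives $[U(s),\hat\chi]=O(\hbar)$. The second then shows that $U(s)\hat f_kU(s)^*\hat\chi$ is given by the adjoint action of $\mathrm{SU}(2)$, up to $O(\hbar)$.

Choose unit vectors $\varphi$, depending on $\hbar$, with $\langle\varphi,\hat w\varphi\rangle\to\max w$. Put $\psi_s=U(s)\hat\chi\varphi$. The formula for the derivative of an exponential gives
\[
\partial_{s_k}\psi_s=\frac1{i\hbar}\sum_j\Gamma_{jk}(s)\hat f_j\psi_s+O(1),
\]
where $\Gamma(s)$ is a smooth real matrix, independent of $\hbar$, with $\Gamma(0)=1$. So, for any operator $Y$,
\[
\partial_{s_k}\langle\psi_s,Y\psi_s\rangle=-\sum_j\Gamma_{jk}(s)\langle\psi_s,\delta_j(Y)\psi_s\rangle+O(\norm Y).
\]
Let $\rho(s)$ be a smooth probability density supported near $0$, where $\Gamma$ is invertible. Integration by parts gives
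\[
\int\rho(s)\langle\psi_s,\delta_j(Y)\psi_s\rangle\,ds=O(\norm Y).
\]
By \eqref{divergence}, $\int\rho(s)\langle\psi_s,\hat w\psi_s\rangle\,ds\to0$.

On the other hand, $\delta_j(\hat w)=O(1)$, so $\langle\psi_s,\hat w\psi_s\rangle$ is Lipschitz in $s$, uniformly in $\hbar$. At $s=0$ it tends to $\max w>0$. This is a contradiction if the support of $\rho$ is small enough.
\end{proof}

\begin{lem}\label{Darboux}
Let $(H,K)$ be an oscillator with coordinates $z_1,\dots,z_{2d}$. There are self-adjoint $Z_i\in\AA$, with symbols $z_i$ near $K$, such that
\[
[Z_i,Z_j]\equiv i\hbar\{z_i,z_j\}\mod\J_K.
\]
\end{lem}
\begin{proof}
Suppose that $\br{Z_i}{Z_j}\equiv\{z_i,z_j\}+\hbar^k\beta_{ij}$ modulo $\J_K+\hbar^{k+1}\AA$, with $1\leq k\leq n-1$ and $\beta_{ij}$ real. By Proposition~\ref{Jacobi} and Lemma~\ref{Ideal}, the cyclic sum of $\{z_l,\beta_{ij}\}$ vanishes near $K$.

The $X_{z_i}$ are coordinate vector fields. So the Poincar\'e lemma gives real $f_i\in C_c^\infty(M)$ with $\{f_i,z_j\}+\{z_i,f_j\}=-\beta_{ij}$ near $K$. Replace $Z_i$ by $Z_i+\hbar^kf_i$ and continue.
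\end{proof}

Let $a_j\in\AA$ be the combination of these elements that corresponds to $(q_j+ip_j)/\sqrt2$. Choose $y\in\J_K$ with $\abs{y_0}^2>E$ outside a small neighborhood of $K$, and define
\begin{equation}\label{number}
N=\sum_jm_ja_j^*a_j+y^*y,\qquad L=\sum_jm_j\hat a_j^*\hat a_j+\hat y^*\hat y.
\end{equation}
Then $L\geq0$ and $L=\hat N+o(\hbar^n)$. The symbol $N_0$ equals $H$ near $K$ and exceeds $E$ outside $K$. Also, $[N,a_j]\equiv-m_j\hbar a_j$ modulo $\J_K$.

The next lemma is the Bohr--Sommerfeld rule. Its proof is the usual ladder argument, with the errors counted.

\begin{lem}\label{Ladder}
Uniformly for $\lambda\in\Spec L\cap[0,E)$, we have $\dist(\lambda,\hbar\Z)=o(\hbar^{n-1})$.
\end{lem}
\begin{proof}
Let $P=1_{[0,E]}(L)$. By Lemma~\ref{Local}, there is a positive $\eta=o(\hbar^n)$ that bounds the norms of $\hat y^*\hat yP$ and of each $([L,\hat a_j]+m_j\hbar\hat a_j)P$.

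Let $\psi$ be a unit eigenvector with eigenvalue $\lambda\in[2\eta,E)$. Then $\sum m_j\norm{\hat a_j\psi}^2\geq\lambda/2$, so $\norm{\hat a_j\psi}^2\geq\lambda/(2\abs m)$ for some $j$. Since $\norm{(L-\lambda+m_j\hbar)\hat a_j\psi}\leq\eta$, there is $\lambda'\in\Spec L$ with
\begin{equation}\label{step}
\abs{\lambda'-\lambda+m_j\hbar}\leq C\eta/\sqrt\lambda,\qquad C=\sqrt{2\abs m}.
\end{equation}
If $\lambda<\hbar/2$, then $\lambda'\geq0$ forces $C\eta/\sqrt\lambda\geq\hbar/2$. So every point of the spectrum below $\hbar/2$ is at most
\[
\max(2\eta,\,4C^2\eta^2/\hbar^2)=o(\hbar^{n-1}).
\]

If $\lambda\geq\hbar/2$ and $\hbar$ is small, then \eqref{step} gives $\lambda'\leq\lambda-\hbar/2$. Repeat this step until the value falls below $\hbar/2$. That takes at most $2E/\hbar$ steps, and the $k$'th step from the end starts at a value of at least $k\hbar/2$. The total error is therefore at most
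\[
\sum_{k\leq2E/\hbar}\frac{C\eta}{\sqrt{k\hbar/2}}=O(\eta/\hbar)=o(\hbar^{n-1}).\qedhere
\]
\end{proof}

\section{The Obstruction}\label{Obstruction}
\begin{thm}\label{Main}
Let $(I,A,Q)$ be a strict deformation quantization of any symplectic manifold $M$, of finite order $n\geq2$. For each $\sigma\in\pi_2(M)$, there is a Laurent polynomial
\[
\vartheta_\sigma\in\frac{\langle[\omega],\sigma\rangle}{2\pi\hbar}+\R[\hbar],
\]
of degree at most $n-2$, such that for $\hbar\in I\smallsetminus\{0\}$,
\[
\dist(\vartheta_\sigma(\hbar),\Z)=o(\hbar^{n-2}).
\]
In particular, unless $\omega$ vanishes on $\pi_2(M)$, no neighborhood of $0$ in $I$ is connected.
\end{thm}
\begin{proof}
By Lemma~\ref{Matched}, we may assume that $\sigma$ is represented by a matched pair; on a surface, take multiples of the polynomial for a generator. Define $N,L$ and $N',L'$ by \eqref{number} for the two oscillators.

I will show, for $k=0,\dots,n-1$, that the primed elements can be chosen so that
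\begin{equation}\label{agree}
N-\eps N'\equiv b^{(k)}(\hbar)\mod\J_\gamma+\hbar^{k+1}\AA,
\end{equation}
where $b^{(k)}$ is a real polynomial of degree at most $k$, and so that
\begin{equation}\label{near}
\dist(b^{(k)}/\hbar,\Z)=o(\hbar^{k-1})\qquad\text{if }k\geq1.
\end{equation}
By \eqref{periods}, $\vartheta_\sigma=b^{(n-1)}/\hbar$ then has the required properties. The case $k=0$ is the definition of a matched pair.

Suppose that $N-\eps N'\equiv b^{(k-1)}+\hbar^kh$ modulo $\J_\gamma+\hbar^{k+1}\AA$, with $h$ real and $1\leq k\leq n-1$. For real $f$, the map $\exp(\hbar^{k-1}[f,\cdot\,]/i)$ is a ${}^*$-automorphism of $\AA$ that preserves symbols and ideals. Applying it to the primed elements changes $h$ by $\{H,f\}$ near $\gamma$. So, by averaging as in \cite{wei}, we may assume that $h$ is invariant under the circle action near $\gamma$.

Let $V$ be a small, connected, invariant open neighborhood of $\gamma$. By Lemma~\ref{Ideal}(1), we can choose it so that the congruence also holds with any compact subset of $V$ in place of $\gamma$. Fix $x\in V$ and put $\lambda=b^{(k-1)}(\hbar)+\hbar^kh(x)$. The main step is to prove that
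\begin{equation}\label{claim}
\dist(\lambda/\hbar,\Z)=o(\hbar^{k-1}).
\end{equation}

First we localize near the orbit of $x$. Finitely many invariant monomials in the complex coordinates and their conjugates separate the orbits in the first chart. Let $\mu_l$ be their values at $x$, and let $W_l$ be the corresponding monomials in the $a_j$ and $a_j^*$. Put
\[
R=\sum_l(W_l-\mu_l)^*(W_l-\mu_l)+y^*y.
\]
Then $[N,R]\in\J_K$, and $R_0\geq0$ vanishes exactly on the orbit of $x$. Take $\delta>0$ so small that $\{R_0\leq\delta\}\subset V$. Let $F:\R\to[0,1]$ be smooth and supported in $(-\delta,\delta)$, with $F(0)=1$. Put $G=F(\hat R)$. By \eqref{limit}, $\norm G\to1$. We need three estimates.

The first is
\begin{equation}\label{one}
[L,G]=o(\hbar^n).
\end{equation}
To see this, let $P=1_{(\delta,\infty)}(\hat R)$. Lemma~\ref{Local} gives $[L,\hat R](1-P)=o(\hbar^n)$. Together with its adjoint, this shows that $[L-PLP,\hat R]=o(\hbar^n)$. Writing $F$ as a Fourier integral gives $[L-PLP,G]=o(\hbar^n)$. Finally, $PG=0$.

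The second is
\begin{equation}\label{two}
\norm{(L-\eps L'-\lambda)G}\leq\hbar^k(\eta_\delta+o(1)),\qquad\eta_\delta:=\max_{R_0\leq\delta}\abs{h-h(x)}.
\end{equation}
This follows from the congruence, Lemma~\ref{Local}, and \eqref{limit}.

The third is
\begin{equation}\label{three}
e^{2\pi iL/\hbar}G=G+o(\hbar^{n-2}),\qquad e^{2\pi iL'/\hbar}G=G+o(\hbar^{n-2}).
\end{equation}
Choose $E_1<E$ with $H<E_1$ on $\{R_0\leq\delta\}$. Apply Lemma~\ref{Ideal}(3) to the sets $\{R_0\leq\delta\}$ and $\{N_0\geq E_1\}$, and then Lemma~\ref{Local} to $\hat R$ and to $-L$. The result is $1_{[E_1,\infty)}(L)\,G=o(\hbar^n)$. Now \eqref{three} follows from Lemma~\ref{Ladder}. The argument for $L'$ is the same.

By \eqref{one}, $e^{itL/\hbar}$ commutes with $G$ up to $o(\hbar^{n-1})$, uniformly for $0\leq t\leq2\pi$. So Duhamel's formula and \eqref{two} give
\begin{align*}
\norm{(e^{2\pi iL/\hbar}-e^{2\pi i(\eps L'+\lambda)/\hbar})G}
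&\leq\frac1\hbar\int_0^{2\pi}\norm{(L-\eps L'-\lambda)e^{itL/\hbar}G}\,dt\\
&\leq2\pi\eta_\delta\hbar^{k-1}+o(\hbar^{k-1})+o(\hbar^{n-2}).
\end{align*}
Using \eqref{three} and $k\leq n-1$, we conclude that
\[
\limsup_{\hbar\to0}\hbar^{1-k}\abs{1-e^{2\pi i\lambda/\hbar}}\leq2\pi\eta_\delta.
\]
Since $h$ is invariant, $\eta_\delta\to0$ as $\delta\to0$. This proves \eqref{claim}.

Now compare \eqref{claim} at two points $x,x'\in V$. If $k\geq2$, it gives $h(x)=h(x')$. If $k=1$, it gives $h(x)-h(x')\in\Z$. Either way, $h$ is constant on $V$. So \eqref{agree} and \eqref{near} hold with $b^{(k)}=\lambda$.

Finally, if $\langle[\omega],\sigma\rangle\neq0$, then $\vartheta_\sigma$ takes values in $\frac12+\Z$ at a sequence of points tending to $0$. All but finitely many of these points lie outside $I$.
\end{proof}

\begin{thm}\label{Identify}
If the quantization in Theorem~\ref{Main} is differential, then its product extends to a star product. If $\theta$ is the class of any such extension, then $\vartheta_\sigma$ can be taken to be the truncation of $\langle\theta-\frac12c_1,\sigma\rangle$ at degree $n-2$. That is, \eqref{main} holds.
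\end{thm}
\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem, some star product agrees with $*$ modulo $\hbar^2$. Suppose that one agrees with $*$ modulo $\hbar^k$, where $2\leq k\leq n$. The difference at order $k$ is a Hochschild coboundary plus a bivector. Both brackets satisfy the Jacobi identity modulo $\hbar^k$, by Proposition~\ref{Jacobi}, so this bivector corresponds to a closed $2$-form. As in the classification of star products \cite{b-c-g,g-r}, a change of the class at degree $k-2$ and an equivalence then remove the difference. So an extension exists.

Let $Z_i$ be the coordinates obtained at the end of the proof of Theorem~\ref{Main}, and let $\Phi$ be a quantum chart near $K$. Suppose that $Z_i-\Phi(z_i)=\hbar^kf_i+\dots$ near $K$, with $1\leq k\leq n-1$. The commutation relations give $\{f_i,z_j\}+\{z_i,f_j\}=0$. So $f_i=\{g,z_i\}$ for some $g$, and an inner automorphism removes this term.

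We may therefore assume that $Z_i\equiv\Phi(z_i)$ modulo $\hbar^n$. Then $N\equiv\Phi(H)-\frac12\hbar\abs m$ near $K$, and likewise for $N'$. By \eqref{agree} and \eqref{periods},
\[
\Phi(H)-\eps\Phi'(H')\equiv b^{(n-1)}+\tfrac12\hbar\langle c_1,\sigma\rangle\mod\hbar^n
\]
near $\gamma$. Now apply Lemma~\ref{Period}(1).
\end{proof}

For $M=S^2$ we have $\langle\frac12c_1,\sigma\rangle\in\Z$, and we recover Theorems 6.2 and 6.3 of \cite{haw} for $\A_0=C^\infty(S^2)$.

\section{Existence}\label{Existence}
The construction for the converse is the gluing method of \cite{k-m,fed}, twisted by the fundamental group as in \cite{n-n-p,haw2}. The additional point is that the gluing phases only need to be known on spheres, where a matched pair computes them.

\begin{thm}\label{Converse}
Let $M$ be compact, $2\leq n\leq\infty$, and $\theta\in[\omega]/2\pi\hbar+H^2(M;\R)[[\hbar]]$. Let $I\subseteq[0,\infty)$ be locally compact and contain $0$ as an accumulation point. Suppose that \eqref{main} holds on $I$ for every $\sigma\in\pi_2(M)$, at every finite order if $n=\infty$. Suppose also that one of the following holds:
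\begin{enumerate}
\item[(a)] $I\smallsetminus\{0\}$ is discrete;
\item[(b)] $\omega$ does not vanish on $\pi_2(M)$;
\item[(c)] $\pi_1(M)$ is exact.
\end{enumerate}
Then $C^\infty(M)$ has a differential order $n$ strict deformation quantization over a neighborhood of $0$ in $I$, whose class is $\theta$ up to degree $n-2$.
\end{thm}

For $u$ in the unit ball of $H^2(M;\R)$, let $*_u$ be Fedosov's star product with class $\theta+u$. Use real curvature forms that depend linearly on $u$. Complex conjugation is then an involution for $*_u$. The coefficients of $*_u$ are polynomial in $u$, and those of order less than $2$ do not depend on $u$. The quantum charts, including those of Lemma~\ref{Period}(2), are constructed order by order. They can be chosen to preserve the involution and to depend smoothly on $u$.

In this section, $\approx$ means equality up to $O(\hbar^\infty)$, uniformly in $u$. Formal series are summed by Borel's lemma. Let $\Op$ denote Weyl quantization on $L^2(\R^d)$. A quantum chart defines $\pi(f)=\Op(\Phi^{-1}f)$ for $f$ compactly supported in the chart. These are compact operators, norm continuous in $\hbar>0$ and $u$, and they satisfy \cite{zwo}
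\[
\pi(f)\pi(g)\approx\pi(f*_ug),\qquad\pi(f)^*\approx\pi(\bar f).
\]
An \emph{intertwiner} between two quantum charts over an open set $W$ is a family of unitaries $T$, strongly continuous in $\hbar>0$ and $u$, such that $\pi(f)T\approx T\pi'(f)$ for all $f\in C_c^\infty(W)$.

\begin{lem}\label{Intertwine}
\begin{enumerate}
\item Intertwiners exist near each point of the overlap.
\item If $T_1$ and $T_2$ are intertwiners over a connected set $W$, then there is a phase $s(\hbar,u)$ with $T_2\pi'(f)\approx sT_1\pi'(f)$ for all $f\in C_c^\infty(W)$.
\item For a matched pair representing $\sigma$, continuing an intertwiner once around $\gamma$ multiplies it by $\exp(\pm2\pi i\langle\theta+u-\frac12c_1,\sigma\rangle)$, up to $O(\hbar^\infty)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Near the point, the transition map is the composite of an affine symplectic map and a compactly supported Hamiltonian diffeomorphism. Quantize these by a metaplectic operator and a propagator. By Egorov's theorem to all orders \cite[Ch.~11]{zwo}, the resulting unitary intertwines the charts up to a ${}^*$-automorphism that is the identity modulo $\hbar$. Locally this is $\exp(\hbar\br g\cdot)$ with $g$ real and compactly supported, and it is implemented by $\exp(-i\Op(g))$.

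(2) The unitary $S=T_1^*T_2$ commutes with $\Op(f)$ up to $O(\hbar^\infty)$, for $f$ supported in the coordinate image of $W$. Let $\varphi_x$ be the Gaussian coherent state at a point $x$ of that image. Taking $f$ to be a cutoff function, or a cutoff times a coordinate, shows that the annihilation operators centered at $x$ kill $S\varphi_x$ up to $O(\hbar^\infty)$. So $S\varphi_x\approx s(x)\varphi_x$, locally uniformly in $x$, where $s(x)=\langle\varphi_x,S\varphi_x\rangle$.

The derivatives of $\varphi_x$ are obtained by applying the coordinate operators divided by $\hbar$. So the same commutation property gives $ds\approx0$. The resolution of the identity by coherent states now gives the claim.

(3) By (1) and (2), we may use any quantum charts for the two oscillators. By Lemma~\ref{Period}, we can choose them so that $\Phi(H)=\eps\Phi'(H')+b$ near $\gamma$, with $b=\hbar\langle\theta+u,\sigma\rangle$. Let $\Lambda_t$ and $\Lambda'_t$ be the unitary groups generated by the Weyl quantizations of $H/\hbar$ and $(\eps H'+b)/\hbar$, with both functions cut off away from $\gamma$. On operators localized near $\gamma$, these act like the exact oscillator propagators, up to $O(\hbar^\infty)$.

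Take $f_0$ supported near a point of $\gamma$, and define $f_t$ by $\pi'(f_t)\approx\Lambda'_t\pi'(f_0)\Lambda'_{-t}$. Its support travels once around $\gamma$ as $t$ goes from $0$ to $2\pi$. Let $T_t$ be the continuation of the intertwiner along with it; this is constant on each of finitely many intervals of $t$.

On the support of $f_t$, the operator $T_t$ intertwines the two generators. So $\Lambda_{-t}T_t\Lambda'_t\pi'(f_0)$ is constant in $t$, up to $O(\hbar^\infty)$. At $t=2\pi$, the exact propagators are $(-1)^{\abs m}$ and $(-1)^{\abs{m'}}e^{2\pi ib/\hbar}$. Now use \eqref{periods}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Converse}]
Case (b) reduces to case (a). Choose $\sigma$ with $\langle[\omega],\sigma\rangle\neq0$. Near $0$, the set $I\smallsetminus\{0\}$ splits into open and closed pieces, according to the integer nearest to $\langle\theta-\frac12c_1,\sigma\rangle$. The derivative of this function has size $\hbar^{-2}$, so by \eqref{main} the pieces have diameter $o(\hbar^n)$. Pick one point in each piece, quantize over these points, and extend $A$ and $Q$ to be constant on each piece. This changes \eqref{order} only by $o(\hbar^n)$.

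So assume (a) or (c). Take a finite good cover $\{W_i\}$, with a quantum chart over each $W_i$. By Lemma~\ref{Intertwine}(1) and a Lebesgue number argument, we can take it so fine that there are intertwiners $T_{ij}=T_{ji}^*$ over all the intersections $W_i\cap W_j$, with $T_{ii}=1$. By Lemma~\ref{Intertwine}(2),
\[
T_{ij}T_{jk}\pi_k(f)\approx\kappa_{ijk}T_{ik}\pi_k(f),\qquad f\in C_c^\infty(W_i\cap W_j\cap W_k).
\]
The phases $\kappa_{ijk}(\hbar,u)$ can be taken alternating and continuous. They form a \v Cech cocycle up to $O(\hbar^\infty)$, whose class does not depend on the cover or the charts. Pull this class back to the sphere of a matched pair and compute it with the cover by two discs. Its value is the phase in Lemma~\ref{Intertwine}(3).

The image of $\pi_2(M)$ in $H_2(M;\R)$ is a free abelian group with a finite, linearly independent basis. Fix a Borel sum $\theta(\hbar)$. By \eqref{main} applied to this basis, there is a continuous $u(\hbar)=o(\hbar^{n-2})$, defined on $I$ near $0$, such that $\theta(\hbar)+u(\hbar)-\frac12c_1$ is exactly integral on $\pi_2(M)$. From now on, $u=u(\hbar)$.

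In the torus of $\mathrm U(1)$-valued $2$-cochains, consider the closed subgroup of cocycles that are trivial on $\pi_2(M)$. It is defined by finitely many characters, and by Lemma~\ref{Matched} each of these is $\approx1$ on $\kappa$. Taking the nearest point therefore gives $\kappa'\approx\kappa$ in this subgroup, depending continuously on $\hbar$.

Let $\tilde{\mathcal N}$ be the universal cover of the nerve. Since $H_2(\tilde{\mathcal N})=\pi_2(M)$, the pullback of $\kappa'$ is the coboundary of a $1$-cochain $\tau$. Requiring $\tau=1$ on a fixed maximal tree makes it unique, and makes its value on each edge continuous in $\hbar$. Let $F_i$ be the set of lifts of the vertex $i$. Define $V_{ij}:\ell^2(F_j)\to\ell^2(F_i)$ by moving each basis vector along the lifted edge and multiplying by $\bar\tau$. These are unitaries, and $V_{ij}V_{jk}=\bar\kappa'_{ijk}V_{ik}$ on every triangle.

Choose real $\chi_i\in C_c^\infty(W_i)$ with $\sum\chi_i^2=1$. Let $\rho_i=\chi_i*_u(\sum_j\chi_j*_u\chi_j)^{-1/2}$, so that $\sum\bar\rho_i*_u\rho_i=1$. On $\bigoplus_iL^2(\R^d)\otimes\ell^2(F_i)$, define
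\[
Q_\hbar(f)_{ij}=\pi_i(\rho_i*_uf*_u\bar\rho_j)\,T_{ij}\otimes V_{ij},
\]
with the entry $0$ if $W_i\cap W_j=\emptyset$. To make this exactly ${}^*$-linear, take the self-adjoint part of this formula on a real vector space basis and extend linearly. That changes each $Q_\hbar(f)$ only by $O(\hbar^\infty)$.

In the matrix product, the phases $\kappa$ and $\bar\kappa'$ cancel, so $Q_\hbar(f)Q_\hbar(g)\approx Q_\hbar(f*_ug)$. Replacing $*_u$ by $*_0$ on the right makes an error $O(\hbar^2\abs u)=o(\hbar^n)$. This proves \eqref{order} for $*_0$.

Let $A_\hbar$ be the \cs-algebra generated by the image of $Q_\hbar$. To obtain a continuous field, it remains to show that the norm of any polynomial $B_\hbar$ in the operators $Q_\hbar(f)$ is continuous in $\hbar$.

Along any sequence $\hbar\to0$, the map $Q$ gives a ${}^*$-homomorphism from $C^\infty(M)$ to the \cs-algebra of bounded sequences modulo null sequences. This is contractive, because positive nowhere vanishing functions have smooth square roots. So it extends to $C(M)$. A nonzero closed ideal of $C(M)$ contains a nonzero smooth function, while $\norm{Q_\hbar(f)_{ii}}\to\norm{\chi_i^2f}$. Hence the extension is injective, and so isometric. This gives continuity at $0$ and finishes case (a).

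In case (c), regard $B_\hbar$ as a matrix indexed by the vertices of $\tilde{\mathcal N}$. It has bounded propagation, and each entry is norm continuous in $\hbar>0$. Deck transformations preserve it up to conjugation by diagonal unitaries. So the supremum $\beta_r(\hbar)$ of the norms of its compressions to balls of radius $r$ is a maximum of finitely many continuous functions.

It is enough to show that $\beta_r\to\norm{B_\hbar}$ locally uniformly. This is operator norm localization \cite{sak}. An exact group has property A \cite{oza}. So there are unit vectors $\xi_x\in\ell^2(\tilde{\mathcal N})$, supported in the ball of some radius $r$ about $x$, such that $\langle\xi_x,\xi_y\rangle$ is as close to $1$ as we wish whenever $x$ and $y$ are within the propagation distance. Multiplying the entries of $B_\hbar$ by $\langle\xi_x,\xi_y\rangle$ changes it by a locally uniformly small amount, and the result has norm at most $\beta_r(\hbar)$.
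\end{proof}

\begin{cor}
Let $M$ be a compact symplectic manifold.
\begin{enumerate}
\item If $\pi_1(M)$ is exact and $2\leq n\leq\infty$, then $M$ has an order $n$ strict deformation quantization over an interval if and only if $\omega$ vanishes on $\pi_2(M)$.
\item Whatever $\pi_1(M)$ and the periods of $\omega$ may be, $M$ has an infinite order strict deformation quantization over some set $I$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), use Theorem~\ref{Main} in one direction, and Theorem~\ref{Converse} with $\theta=[\omega]/2\pi\hbar+\frac12c_1$ in the other.

For (2), let $\Sigma$ be the image of $\pi_2(M)$ in $H_2(M;\R)$. Let $v$ be the image of $[\omega]/2\pi$ in the torus $\operatorname{Hom}(\Sigma,\R/\Z)$. The multiples of $v$ return arbitrarily close to $0$. So there are positive integers $k_1<k_2<\dots$ with $\dist(k_{j+1}v,k_jv)\leq2^{-k_j}$. Lift the limit of $k_jv$ to $\theta_0\in H^2(M;\R)$. Then $\theta=[\omega]/2\pi\hbar-\theta_0+\frac12c_1$ satisfies \eqref{main} to all orders on $I=\{0\}\cup\{1/k_j\}$.
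\end{proof}

\section{First Order}\label{First}
Hawkins \cite[\S7]{haw} asked whether algebraic closedness could replace the second order hypothesis for $S^2$. It cannot. Nor can the error $o(\hbar^2)$ be relaxed to $O(\hbar^2)$.

\begin{thm}\label{Sharp}
There is a first order strict deformation quantization of $C^\infty(S^2)$ over an interval $[0,\hbar_0]$, with error $O(\hbar^2)$ in \eqref{order}, such that each $Q_\hbar$ is a bijection onto a dense ${}^*$-subalgebra of $A_\hbar$.
\end{thm}
\begin{proof}
Let $\Pi_k$ be the projection onto the space $\Hi_k$ of holomorphic sections of $\mathcal O(k)$, and let $T_k(f)=\Pi_kf\Pi_k$. For the unit sphere we have \cite{b-m-s,sch}
\[
T_k(f)T_k(g)=T_k\bigl(fg+\tfrac{2i}kC_1(f,g)\bigr)+O(k^{-2}).
\]
The first step is to interpolate between $T_k$ and $T_{k-1}$, using infinite multiplicity.

The kernel of $\Pi_k$ has modulus $\frac{k+1}{4\pi}\cos^k(\frac12\dist(x,y))$. By the Schur test, $[\Pi_k,F]=O(k^{-1/2})$ for Lipschitz operator-valued functions $F$. Hence $T_k(F)T_k(F')=T_k(FF')+O(k^{-1})$, uniformly on Lipschitz bounded sets.

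On $\co^2\otimes\ell^2$, let $p_0$ be the constant projection $\operatorname{diag}(1,0)\otimes1$. Let $p_1$ be the projection-valued function on $S^2$ with range $\mathcal O(-1)\otimes\ell^2$. By Kuiper's theorem \cite{kui}, the space of projections of infinite rank and corank is contractible. So $p_0$ and $p_1$ are joined by a smooth path $p_t$.

For large $k$, functional calculus gives projections $e_{k,t}=T_k(p_t)+O(k^{-1})$, norm continuous in $t$. They commute with $T_k(f)$ up to $O(k^{-1})$. For $2/\hbar=k-t$, define an operator on the range of $e_{k,t}$ by
\[
\tilde Q_\hbar(f)=e_{k,t}T_k(f)e_{k,t}.
\]
Since $e_{k,t}T_k(f)(1-e_{k,t})T_k(g)e_{k,t}=O(k^{-2})$ and $2/k=\hbar+O(\hbar^2)$, this satisfies the first order condition with error $O(\hbar^2)$. It equals $T_k(p_tf)+O(k^{-1})$, so testing on coherent states gives $\norm{\tilde Q_\hbar(f)}\to\norm f$.

At $t=1$, we have $\Hi_k\otimes\co^2=\Hi_{k-1}\oplus\Hi_{k+1}$, where the first summand consists of the sections of $\mathcal O(k)\otimes\mathcal O(-1)$. By equivariance and a trace computation, $T_k(p_1)$ acts on these summands by $1$ and $1/(k+2)$. So the map at $(k,1)$ is unitarily equivalent to $T_{k-1}\otimes1$, which is the map at $(k-1,0)$. The pieces therefore fit together into a continuous field over an interval.

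The second step is to make the image an algebra. Let $\mathcal F=\bigoplus_{l\geq1}C^\infty(S^2)^{\otimes l}$ be the algebraic tensor algebra, with the involution that conjugates and reverses factors. On the full Fock space over $L^2(S^2)$, let $s(f)$ be the creation operator of $f$ plus the annihilation operator of $\bar f$. Define a ${}^*$-homomorphism $\rho_\hbar$ on $\mathcal F$ by
\[
\rho_\hbar(f)=\tilde Q_\hbar(f)\otimes1+e^{-1/\hbar}\,1\otimes s(f).
\]
This is injective for $\hbar>0$, because applying the image of an element to the vacuum recovers its part of top degree.

Let $V_0$ be the real space of self-adjoint tensors in degrees $\geq2$. Write $C^\infty(S^2;\R)=V_1\oplus V_2\oplus\cdots$ as an algebraic direct sum, with each $V_j$ of the dimension of the continuum, and identify each $V_j$ with $V_0$. Let $S_1$ be the shift $V_j\to V_{j-1}$. It is a bijection from $C^\infty(S^2;\R)$ onto the self-adjoint part of $\mathcal F$.

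For $k\leq r\leq k+1$, let $S_r$ be $S_k$ preceded by the rotation of $V_k\oplus V_{k+1}$ through the angle $(r-k)\pi/2$, turning $V_k$ towards $V_{k+1}$. Each $S_r$ is a bijection, and by induction it is the identity on $V_1\oplus\dots\oplus V_k$ once $r\geq k+1$. For fixed $f$, the path $S_rf$ is continuous and stays in a finite dimensional space.

Put $Q_\hbar=\rho_\hbar\circ S_{1/\hbar}$, extended complex linearly, and let $A_\hbar$ be the closure of $\rho_\hbar(\mathcal F)$. Then $Q_\hbar$ is a bijection onto $\rho_\hbar(\mathcal F)$. The norms of polynomials remain continuous for $\hbar>0$. For each $f$ we have $Q_\hbar(f)=\tilde Q_\hbar(f)\otimes1+O(\hbar^\infty)$, so the behavior at $0$ is unchanged.
\end{proof}

Pulling back the products, and using opposite algebras for $\hbar<0$, gives a strict deformation quantization of $S^2$ in Rieffel's original sense. He ruled out an equivariant one and left the general case open \cite{rie}. The example is artificial, since the second step uses arbitrary linear isomorphisms. What it shows is that algebraic closedness is a weak axiom on its own. Li \cite{li2} found a related weakness, showing that such quantizations need not preserve $K$-theory.

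\section{Remarks}
Theorem~\ref{Converse} leaves one case open. It occurs when $\omega$ vanishes on $\pi_2(M)$, the fundamental group is not exact, and $I\smallsetminus\{0\}$ is not discrete. The construction still gives \eqref{order} and continuity at $0$ in that case, but I have not proved continuity of the norms elsewhere. A continuity statement for twisted group algebras without an exactness hypothesis appears in \cite[Thm.~2.7]{haw2}; I have not relied on it.
\medskip

I have assumed that $\A_0$ contains $C_c^\infty(M)$. For $S^2$, Hawkins' theorem also covers some smaller algebras, such as the polynomials, and that part of his result is not contained in Theorem~\ref{Main}.
\medskip

Theorem~\ref{Main} does not extend leaf by leaf to Poisson manifolds. The dual of $\mathfrak{su}(2)$ can be quantized over an interval, although its leaves are spheres of every area. There the quantization selects the integral leaves, rather than restricting $\hbar$. It would be interesting to know which spheres in a Poisson manifold do restrict $\hbar$.

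\end{document}
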